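\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\SG}{\textsc{SampleGreedy}}
\newcommand{\AG}{\textsc{AdaptiveGreedy}}

\title{A Short Proof for Fast Non-Monotone Submodular Maximization\\
Subject to a Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many selection tasks amount to maximizing a non-monotone submodular function
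within a budget. Amanatidis, Fusco, Lazos, Leonardi and Reiffenh\"auser showed
that density greedy, with a coin deciding whether to keep each chosen item,
gives a $3+2\sqrt2\approx5.83$ approximation. Their proof follows a fractional
copy of the optimum through the execution. We give a one-page, self-contained
proof that compares the algorithm with a fixed set, handles the budget by
looking at a single item, and handles the randomness with a single identity.
It also shows more: the same algorithm has factor $5.13$, and factor $5$ with
a fair coin. In the adaptive setting the argument improves the factor from $9$
to $5.83$ and removes the assumption of state-wise submodularity.
\end{abstract}

\section{Introduction}

Submodular functions model benefits with \emph{diminishing returns}, and
maximizing one within a budget is a basic step in summarization,
recommendation and marketing. The objective is often \emph{non-monotone},
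because redundant items are penalized. Instances can be large, so that only a
nearly linear number of function evaluations is affordable, and the worth of
an item may become known only after it is bought.

The \SG{} algorithm of Amanatidis et al.~\cite{AFLLR} copes with all of this
by one change to Wolsey's density greedy~\cite{Wolsey}: \emph{look at the item
with the best ratio of marginal value to cost among those that fit, keep it
with probability $p$, and otherwise throw it away for good.} At the end, the
result is compared with the best single item. The main theorem of~\cite{AFLLR}
says that for $p=\sqrt2-1$ this is a $(3+2\sqrt2)$-approximation.

The proof is more involved than the algorithm. It maintains a fuzzy set that
starts as an optimal solution and sheds pieces of items, cheapest first, to
make room for the greedy choices. One must track the pieces evicted in every
round, check that their items still fitted at that time, and treat a leftover
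fractional item. Our aim is to prove the theorem without this bookkeeping.

\subsection{Contribution and Outline}

In Section~\ref{sec:main} we prove that for every $p\in(0,1/2]$ the greedy set
$S$ and the best single item $i^*$ satisfy
\[
 \opt\le v(i^*)+\frac{\E{v(S)}}{p(1-p)} .
\]
This contains the theorem of~\cite{AFLLR}, for the same algorithm and the same
$p$. The proof is shorter for three reasons.
\begin{itemize}
\item \emph{The comparison set never changes.} It is an optimal solution
without its most expensive item. Removing that item at the very start is also
what improves the constant.
\item \emph{The budget is handled in hindsight.} After the run we look at one
item, the densest item of the comparison set that was never considered. That
it was passed over gives the whole knapsack argument
(Lemma~\ref{lem:witness}). This step is deterministic, so no expectation
involves a truncated run or a stopping time.
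\item \emph{There is one probabilistic fact.} A quantity that is known before
the coin of an item is tossed is collected with probability $p$. This does the
accounting, and it also replaces the sampling lemma that~\cite{AFLLR} imports.
No outside result is needed.
\end{itemize}
The guarantees of~\cite{AFLLR} for lazy evaluations and for large instances
follow, in slightly stronger form. In particular, $O(n\log n)$ oracle calls
suffice for the factor $3+2\sqrt2$ with no additional $\varepsilon$.

In Section~\ref{sec:adaptive} we apply the same argument to adaptive
submodular maximization, for which~\cite{AFLLR} needs a separate analysis and
obtains the factor $9$. We obtain $3+2\sqrt2$ under weaker assumptions. The
algorithms throughout are those of~\cite{AFLLR}; only the analysis and some
parameter values differ.

\subsection{Related Work}

For monotone objectives, density greedy goes back to Wolsey~\cite{Wolsey}, and
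with partial enumeration it attains the optimal factor
$\frac{e}{e-1}$~\cite{Sviridenko}. For non-monotone objectives, continuous
methods guarantee a $0.401$ fraction of the optimum~\cite{BF}, but are slow.
Among fast algorithms, Han et al.~\cite{Han} achieve $4+\varepsilon$ in nearly
linear time, Pham et al.~\cite{Pham} achieve it with linearly many queries,
and Liu and Zhang~\cite{LZ} do so deterministically. Zadicario and
Milo~\cite{ZM} extend the analysis of~\cite{Han} to differential privacy. These
algorithms differ from \SG{} in that they also try to extend partial
solutions by an extra item. We do not improve on their factor.

Our proof owes several ideas to earlier work. The plan of bounding from both
sides the value of $S$ together with optimal items, and of conditioning on the
history before each coin, is that of~\cite{AFLLR}, which follows Feldman,
Harshaw and Karbasi~\cite{FHK}. The statement of Lemma~\ref{lem:sampling} is a
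case of Lemma~2.2 of Buchbinder et al.~\cite{BFNS}, which builds
on~\cite{FMV}. Setting aside the most expensive optimal item is a standard
device~\cite{YZA,FNS,Han,Pham,LZ}.

The closest arguments are those for the factor $4$. The revised version
of~\cite{Pham}, whose algorithm is in the line of~\cite{Han}, charges to
rejected optimal items and accepted non-optimal ones, as we do, and uses no
evolving set. It cuts the run at the first item that would cross a cost cap
and takes expectations over the truncated run, because it has to extend the
resulting prefix. Cancelling the common part of a greedy prefix and the
optimum, as in Lemma~\ref{lem:witness}, is done for a twin greedy algorithm
in~\cite[Lemma~9]{LZ}. What we add is the reduction of the analysis of \SG{} to
the hindsight argument and the single identity described above. We have not
found the resulting bounds in the literature.

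Adaptive submodularity was introduced by Golovin and Krause~\cite{GK} and
extended to non-monotone objectives by Gotovos et al.~\cite{GKK}. The factor
$9$ of~\cite{AFLLR} assumes in addition that the objective is submodular in
every state. Tang~\cite{Tang} obtains $10$ without this assumption by
concatenating policies, a technique that we also use.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a set of $n$ items, and let $v:2^A\to\mathbb{R}_{\ge0}$, with
$v(\emptyset)=0$, be given by a value oracle. We write $v(x)=v(\{x\})$ and
$v(x\mid X)=v(X\cup\{x\})-v(X)$, which is $0$ for $x\in X$.

\begin{definition}
The function $v$ is \emph{submodular} if $v(x\mid X)\ge v(x\mid Y)$ whenever
$X\subseteq Y\subseteq A$ and $x\notin Y$.
\end{definition}

Adding the items of $Y\setminus X$ one at a time shows that
$v(X\cup Y)\le v(X)+\sum_{x\in Y\setminus X}v(x\mid X)$. For any numbers $w_x$
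attached to items we write $w(X)=\sum_{x\in X}w_x$. There is a budget $B$,
each item has a cost $c_x\in(0,B]$, and $\opt=\max\{v(X):c(X)\le B\}$. An item
$x$ \emph{fits} with $X$ if $c(X)+c_x\le B$, and its \emph{density} with
respect to $X$ is $v(x\mid X)/c_x$. An $\alpha$-approximation algorithm
returns a feasible set of expected value at least $\opt/\alpha$.

The rest of this section is needed only in Section~\ref{sec:adaptive}. In the
adaptive setting the items have random, possibly dependent, states
$\omega=(\omega_x)_{x\in A}$. The value $v(X,\omega)\ge0$ is integrable and
depends only on the states $\omega_{|X}$ of the items in $X$, and
$v(\emptyset,\omega)=0$. We put $v(x)=\E{v(\{x\},\omega)}$, and the oracle
returns
\[
 v_\omega(x\mid X)=\E{v(X\cup\{x\},\omega)-v(X,\omega)\mid\omega_{|X}} .
\]

\begin{definition}
The function $v(\cdot,\cdot)$ is \emph{adaptive submodular} if, almost surely,
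$v_\omega(x\mid X)\ge v_\omega(x\mid Y)$ whenever $X\subseteq Y\subseteq A$
and $x\notin Y$.
\end{definition}

A \emph{policy} picks items $z_1,\dots,z_m$ one at a time. Each decision,
including when to stop, may depend on the states of the items already picked
and on random bits independent of $\omega$. Picking an item again has no
effect. We write $\opt_\Omega$ for the supremum of the expected value over
policies that always respect the budget. Every policy, whether or not it
respects the budget, satisfies
\begin{equation}\label{eq:telescope}
 \E{v(\{z_1,\dots,z_m\},\omega)}
 =\mathbb{E}\Big[\sum_{j=1}^m v_\omega(z_j\mid\{z_1,\dots,z_{j-1}\})\Big].
\end{equation}
Indeed, once the random bits are fixed, the event that
$\{z_1,\dots,z_{j-1}\}=X$ and $z_j=x$ is determined by $\omega_{|X}$. So each
increment of the value may be replaced by its conditional expectation.

\section{The Algorithmic Idea, Revisited}\label{sec:main}

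We restate the pseudocode analyzed in~\cite{AFLLR}, recording in a set $C$ the
items \emph{considered} so far. The coins $r_x$ are independent, and ties are
broken by any fixed rule.

\begin{algorithm}[ht!]
\DontPrintSemicolon
\NoCaptionOfAlgo
$i^*\in\argmax_{x\in A}v(x)$, \quad $S=\emptyset$, \quad $C=\emptyset$\;
\While{some item $x\notin C$ fits with $S$ and has $v(x\mid S)>0$}{
  Let $x$ be such an item of maximum density $v(x\mid S)/c_x$\;
  $C=C\cup\{x\}$\;
  Toss $r_x\sim\mathrm{Bernoulli}(p)$; if $r_x=1$, set $S=S\cup\{x\}$\;
}
\Return the better of $S$ and $\{i^*\}$\;
\caption{\SG}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $v$ be submodular and $p\in(0,1/2]$. Then \SG{} satisfies
\begin{equation}\label{eq:main}
 \opt\le v(i^*)+\frac{\E{v(S)}}{p(1-p)} .
\end{equation}
In particular, for $p=\sqrt2-1$ its approximation factor is at most
$3+\frac32\sqrt2<3+2\sqrt2$, and for $p=1/2$ it is at most $5$.
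\end{theorem}

\begin{proof}
Let $P$ be an optimal solution with a most expensive item removed (and
$P=\emptyset$ if that solution is empty). Then
\begin{equation}\label{eq:P}
 v(P)\ge\opt-v(i^*)
 \qquad\text{and}\qquad
 c(P)+c_y\le B\quad\text{for all }y\in P .
\end{equation}
Let $S$ and $C$ denote the final sets. For $x\in C$, let $S_x$ and $C_x$ be
these sets just before $x$ is considered, and let $g_x=v(x\mid S_x)>0$. Thus
$v(S)=g(S)$.

If each $x\in C$ has a weight $w_x$ that is determined before $r_x$ is tossed,
then
\begin{equation}\label{eq:coin}
 \E{w(S)}=p\,\E{w(C)},
\end{equation}
because $x$ contributes $r_x\cdot w_x\mathbf{1}[x\in C]$ to $w(S)$, and the two
factors are independent.

\begin{lemma}\label{lem:witness}
In every run, $\sum_{x\in P\setminus C}v(x\mid S)\le g(S\setminus P)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
We may assume that some term on the left is positive. Let $y\in P\setminus C$
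have the largest density $\lambda=v(y\mid S)/c_y>0$. Since the loop ended
without considering $y$, at some point $y$ stopped fitting. Let $T\subseteq S$
be the solution at that point. Each $x\in T$ was preferred to $y$, whose
density was then at least $\lambda$, so $g_x\ge\lambda c_x$. Moreover
$c(T)>B-c_y\ge c(P)$, so $c(T\setminus P)\ge c(P\setminus T)$. Hence
\[
 \sum_{x\in P\setminus C}v(x\mid S)
 \le\lambda\,c(P\setminus T)
 \le\lambda\,c(T\setminus P)
 \le g(T\setminus P)
 \le g(S\setminus P). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sampling}
$\E{v(S\cup P)}\ge(1-p)\,v(P)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
For $x\in C$ let $h_x=v(x\mid P\cup C_x)\le v(x\mid P\cup S_x)$. Adding the
items of $S$, or those of $C$, to $P$ in the order they were considered gives
\[
 v(S\cup P)\ge v(P)+h(S)
 \qquad\text{and}\qquad
 0\le v(C\cup P)=v(P)+h(C).
\]
By~\eqref{eq:coin}, $\E{h(S)}=p\,\E{h(C)}\ge-p\,v(P)$.
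\end{proof}

An item $x\in P\setminus S$ was either considered, and then
$v(x\mid S)\le g_x$, or it is covered by Lemma~\ref{lem:witness}. Therefore
\begin{equation}\label{eq:upper}
 g(S)+\sum_{x\in P\setminus S}v(x\mid S)
 \le g(S)+g\big((C\cap P)\setminus S\big)+g(S\setminus P)
 =g(C\cap P)+2\,g(S\setminus P).
\end{equation}
By~\eqref{eq:coin} with $w_x=g_x\mathbf{1}[x\in P]$, and since $2\le1/p$,
\begin{equation}\label{eq:expect}
 \E{g(C\cap P)+2\,g(S\setminus P)}
 =\tfrac1p\,\E{g(S\cap P)}+2\,\E{g(S\setminus P)}
 \le\tfrac1p\,\E{g(S)} .
\end{equation}
The left side of~\eqref{eq:upper} is at least $v(S\cup P)$, so
Lemma~\ref{lem:sampling} gives $(1-p)\,v(P)\le\E{v(S)}/p$. With~\eqref{eq:P}
this is~\eqref{eq:main}. The expected value of the output is at least both
$v(i^*)$ and $\E{v(S)}$, so the factor is at most $1+\frac1{p(1-p)}$.
\end{proof}

To reach nearly linear time, \cite{AFLLR} uses lazy
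evaluations~\cite{Minoux}. Fix $\varepsilon\in(0,1)$ and put
$K=\lceil\varepsilon^{-1}\log_2(n/\varepsilon)\rceil$. The \emph{lazy version}
places each item $x$ in a priority queue with key $v(x)/c_x$. While the queue
is not empty, it pops an item $x$ of largest key, evaluates $v(x\mid S)$, and
takes the first of the following actions that applies.
\begin{itemize}
\item If $x$ does not fit or $v(x\mid S)\le0$, it is deleted.
\item If the density of $x$ is at least its key divided by $1+\varepsilon$, it
is considered and its coin is tossed.
\item Otherwise its key is updated to its density. It returns to the queue
unless this was its $K$th update, in which case it is \emph{abandoned}.
\end{itemize}

\begin{theorem}\label{thm:lazy}
The lazy version of \SG{} makes $O(n\varepsilon^{-1}\log(n/\varepsilon))$
oracle calls. Its approximation factor is at most $3+2\sqrt2$ for $p=\sqrt2-1$
and any $\varepsilon\le\sqrt2-1$, and at most $5+4\varepsilon$ for $p=1/2$.
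\end{theorem}

\begin{proof}
Each item is popped at most $K$ times, which bounds the number of calls. In
the proof of Theorem~\ref{thm:main}, only Lemma~\ref{lem:witness} depends on
the selection rule. We claim that now
\begin{equation}\label{eq:lazy}
 \sum_{x\in P\setminus C}v(x\mid S)
 \le(1+\varepsilon)\,g(S\setminus P)+\varepsilon\,v(i^*).
\end{equation}
Since $(1+\varepsilon)^{1/\varepsilon}\ge2$, an abandoned item has
$v(x\mid S)\le(1+\varepsilon)^{-K}v(x)\le\frac{\varepsilon}{n}v(i^*)$. These
items account for the last term. For the other items of $P\setminus C$, repeat
the proof of Lemma~\ref{lem:witness} with $y$ the densest among them. As long
as $y$ fits, it stays in the queue with key at least $\lambda$. So each
$x\in T$ was popped with key at least $\lambda$ and has
$(1+\varepsilon)g_x\ge\lambda c_x$. This proves~\eqref{eq:lazy}.

Consequently, in~\eqref{eq:upper} the coefficient $2$ becomes $2+\varepsilon$
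and $\varepsilon v(i^*)$ is added, and we obtain
\[
 \opt\le\Big(1+\frac{\varepsilon}{1-p}\Big)v(i^*)
 +\frac{\max\{2+\varepsilon,\,1/p\}}{1-p}\,\E{v(S)} .
\]
For $p=1/2$ the two coefficients sum to $5+4\varepsilon$. For $p=\sqrt2-1$ and
$\varepsilon\le p$ we have $2+\varepsilon\le2+p=1/p$, so they sum to at most
$\frac1{1-p}+\frac1{p(1-p)}=3+2\sqrt2$.
\end{proof}

When no single item is worth much of the optimum, the factor approaches $4$.

\begin{theorem}\label{thm:large}
If $v(i^*)\le\delta\cdot\opt$ with $\delta\in(0,1)$, then \SG{} with $p=1/2$
is a $\frac4{1-\delta}$-approximation algorithm. With $p=\frac{1-\delta}2$ its
factor is at most $\frac4{(1-\delta)^2(1+\delta)}$.
\end{theorem}

\begin{proof}
By~\eqref{eq:main}, $\E{v(S)}\ge p(1-p)(1-\delta)\,\opt$.
\end{proof}

For the second choice of $p$, the bound in~\cite{AFLLR} is $4/(1-\delta)^2$.

\section{Adaptive Submodular Maximization}\label{sec:adaptive}

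A policy cannot try two solutions and keep the better one, so the algorithm
\AG{} of~\cite{AFLLR} chooses between them in advance. With probability $p_0$
it picks only $i^*\in\argmax_x v(x)$. Otherwise it runs the loop of \SG{} with
$v_\omega(x\mid S)$ in place of $v(x\mid S)$, observing the state of each item
that it accepts.

\begin{theorem}\label{thm:adaptive}
Let $v(\cdot,\cdot)$ be adaptive submodular. For $p=\sqrt2-1$ and
$p_0=p/(1+p)$, \AG{} is a $(3+2\sqrt2)$-approximation of $\opt_\Omega$. With
these parameters and $\varepsilon\le\sqrt2-1$, its lazy version has factor
$(1+\varepsilon)(3+2\sqrt2)$ and makes
$O(n\varepsilon^{-1}\log(n/\varepsilon))$ oracle calls.

If $v(i^*)\le\delta\cdot\opt_\Omega$ with $\delta\in(0,1)$, then \AG{} with
$p_0=0$ and $p=\frac{1-\delta}2$ has factor $4/(1-\delta)^2$.
\end{theorem}

\begin{proof}
Let $p\le1/2$. Run the loop and any budget-respecting \emph{reference policy}
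on the same $\omega$, with independent random bits. Define $S,C,S_x,C_x$ as
before, and let $g_x=v_\omega(x\mid S_x)$. By~\eqref{eq:telescope},
$\E{v(S,\omega)}=\E{g(S)}$. Let $S^*$ be the set picked by the reference
policy, and let $P$ be $S^*$ with a most expensive item removed.

Condition on $\omega$ and on the bits of the reference policy. Then $S^*$ and
$P$ are fixed, $c(P)+c_y\le B$ for all $y\in P$, the coins are still
independent, and $v_\omega(x\mid X)$ is a fixed quantity that does not
increase as $X\not\ni x$ grows. Nothing else was used to
prove~\eqref{eq:coin}, Lemma~\ref{lem:witness}, \eqref{eq:upper}
and~\eqref{eq:expect}. They therefore hold for $v_\omega$, and we may average
over the conditioning.

For the upper bound, apply~\eqref{eq:telescope} to the policy that runs the
loop and then runs the reference policy from scratch. With adaptive
submodularity this gives
\[
 \E{v(S\cup S^*,\omega)}
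 \le\mathbb{E}\Big[g(S)+\sum_{x\in S^*\setminus S}v_\omega(x\mid S)\Big]
 \le\tfrac1p\,\E{v(S,\omega)}+v(i^*).
\]
The last step uses~\eqref{eq:upper} and~\eqref{eq:expect} for $P$. The removed
item contributes at most $v(i^*)$, since
$v_\omega(x\mid S)\le v_\omega(x\mid\emptyset)=v(x)$ for every $x\notin S$.

For the lower bound we follow Lemma~\ref{lem:sampling}. For $x\in C$ let
$h_x=v_\omega(x\mid S^*\cup C_x)\le v_\omega(x\mid S^*\cup S_x)$. Run the
reference policy, and then simulate the loop from scratch, picking either the
accepted items or all the considered items. Both procedures are policies,
because the loop looks only at the states of accepted items.
By~\eqref{eq:telescope},
\begin{align*}
 \E{v(S\cup S^*,\omega)}&\ge\E{v(S^*,\omega)}+\E{h(S)},\\
 0\le\E{v(C\cup S^*,\omega)}&=\E{v(S^*,\omega)}+\E{h(C)}.
\end{align*}
So~\eqref{eq:coin} yields $\E{v(S\cup S^*,\omega)}\ge(1-p)\,\E{v(S^*,\omega)}$.

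Combining the two bounds and taking the supremum over reference policies, we
get
\begin{equation}\label{eq:adaptive}
 (1-p)\,\opt_\Omega\le\tfrac1p\,\E{v(S,\omega)}+v(i^*).
\end{equation}
For $p_0=p/(1+p)$ the expected value of \AG{} is
\[
 \frac{\E{v(S,\omega)}+p\,v(i^*)}{1+p}\ge\frac{p(1-p)}{1+p}\,\opt_\Omega ,
\]
and the right side equals $\opt_\Omega/(3+2\sqrt2)$ for $p=\sqrt2-1$. In the
lazy version, \eqref{eq:lazy} replaces Lemma~\ref{lem:witness}. As
$2+\varepsilon\le1/p$, the only change in~\eqref{eq:adaptive} is that $v(i^*)$
becomes $(1+\varepsilon)v(i^*)$. Finally, if $v(i^*)\le\delta\cdot\opt_\Omega$,
then~\eqref{eq:adaptive} gives $\E{v(S,\omega)}\ge p(1-p-\delta)\,\opt_\Omega$,
and $p(1-p-\delta)=(1-\delta)^2/4$ for $p=\frac{1-\delta}2$.
\end{proof}

\section{Conclusions}

The guarantee of \SG{} follows from one item that was passed over and one
identity about coins. Both need only that marginal values decrease, which is
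why they carry over to the adaptive setting.

We do not know whether the factor $5$ is tight for \SG{} with a fair coin, or
whether it can be reached adaptively. The obstacle in our proof is that the
most expensive item of a policy depends on the states it observes. The
expected value of that item need not be bounded by $v(i^*)$, so it cannot be
removed at the start.

\end{document}
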